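\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\He}{He}

\begin{document}

\title{On the local statistics of permanental roots of GUE matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the roots of the permanental polynomial of an $N\times N$ GUE matrix on the scale of their spacing. All but an arbitrarily small fraction of them are shown to lie within $O(1/N)$ of the imaginary axis. At no height $0<|y|<2$ do they collapse onto the axis on this scale, so the local limit is not the sine process. For $2/\sqrt3\le|y|<2$ we determine the limit. It is the zero set of a band-limited Gaussian entire function whose spectral density is an explicit log-normal field. For $0<|y|<1$ we prove that gaps open in the spectrum, and that a positive fraction of the two-point correlation function comes from events of vanishing probability.
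\end{abstract}

\maketitle

\section{Introduction}

For an $N\times N$ matrix $H$ let $\Per H=\sum_{\sigma\in S_N}\prod_iH_{i\sigma(i)}$. The zeros $\mu_1,\dots,\mu_N$ of
\[
p(z)=\Per(z-H)
\]
are the permanental roots of $H$. Unlike eigenvalues, they change under unitary conjugation, and they need not be real when $H$ is Hermitian. Throughout, $H$ belongs to the Gaussian Unitary Ensemble (GUE), with $\E H_{ij}H_{kl}=\delta_{il}\delta_{jk}/N$. The polynomial $p$ is then real, so it suffices to look at the upper half-plane.

The study of random permanental roots was begun by Fyodorov \cite{F}. He found a duality formula for the moments of $p$, and observed that $\E\,p(iy)\overline{p(iy')}$ equals the two-point function of the characteristic polynomial, which has the sine kernel as its local limit. He conjectured a semicircle law for the roots on $[-2i,2i]$, and raised the problem of their correlations.

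The global question is now settled. Feng and Yao \cite{FY} proved the semicircle conjecture. Koehler and Leung \cite{KL} extended it to Wigner matrices, excluded roots at a fixed distance from the segment, and found the limit of $p/\E p$ off the segment. For the circular law in the non-Hermitian case see \cite{HS} and the references there. These results do not describe the roots on the scale of their spacing, and Feng and Yao ask whether the bulk statistics are those of the sine kernel. That is the subject of this paper.

Fix $0<y<2$ and put
\[
v=y/2,\qquad \rho=\sqrt{1-v^2},\qquad s(t)=\rho^2-t^2 .
\]
The rescaled roots $N(\mu_j-iy)$ are the zeros of
\begin{equation}\label{FN}
F_N(\zeta)=\frac{e^{iv\zeta+\zeta^2/2N}}{A_N}\,p\Big(iy+\frac{\zeta}{N}\Big),\qquad
A_N=\Big(\frac N{2\pi}\Big)^{1/4}\Big(\frac{N!}{N^N}\Big)^{1/2}e^{Nv^2}.
\end{equation}
In this normalization the sine kernel limit reads
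\begin{equation}\label{sine}
\E F_N(\zeta)\overline{F_N(\zeta')}\to\int_{-\rho}^{\rho}e^{(\zeta+\overline{\zeta'})t}\,dt .
\end{equation}
Entire functions carry the topology of locally uniform convergence. By Hurwitz's theorem, convergence in law to a function which is a.s.\ not identically zero implies convergence of the point processes of zeros. Our first result finds the width of the cloud of roots along the whole segment.

\begin{thm}\label{width}
{\rm(a)} We have
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\frac1N\,\E\,\#\{j:|\re\mu_j|>L/N\}=0 .
\]
{\rm(b)} For every $0<y<2$ the sequence $F_N$ is tight. Every limit point is a.s.\ the Laplace transform $F(\zeta)=M(e^{\zeta t})$ of a distribution $M$ whose support has convex hull $[-\rho,\rho]$. Almost surely $F$ has $(2\rho/\pi+o(1))R$ zeros in $|\zeta|<R$, and they do not all lie on the imaginary axis.
\end{thm}

Thus the scale $1/N$ is the right one in both directions, and no limit point of the roots is a sine process on the axis.

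In view of (\ref{sine}) one might expect $M$ to be white noise on $[-\rho,\rho]$. This is also false. For $|t|<\rho$ let $\theta_\pm(t)$ be the roots of $\theta^2-2t\theta+1-2s(t)$, and put
\[
\tau_l(t)=\theta_+(t)^l+\theta_-(t)^l\in\mathbb R .
\]
Both roots lie in the open unit disc exactly when $|t|<t^2+v^2$, which holds for all $t$ if $y>1$. For such $t$ define
\begin{equation}\label{w}
w(t)=\exp\sum_{l\ge1}\Big(\frac{\tau_l(t)}{\sqrt l}\,g_l-\frac{\tau_l(t)^2}{2l}\Big),
\end{equation}
where the $g_l$ are independent standard real Gaussians. Let $d\mathcal B$ be an independent complex white noise, with $\E|d\mathcal B(t)|^2=dt$.

\begin{thm}\label{limit}
If $2/\sqrt3\le y<2$, then $F_N$ converges in law to
\[
F(\zeta)=\int_{-\rho}^{\rho}e^{\zeta t}\sqrt{w(t)}\,d\mathcal B(t).
\]
In particular, $\sum_j\delta_{N(\mu_j-iy)}$ converges in law to the zero process of $F$.
\end{thm}

{\bf Note.} Given $w$, the function $F$ is Gaussian and is stationary under vertical translations. The density of its zeros on the line $\re\zeta=x$ is
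\[
\frac1{4\pi}\frac{d^2}{dx^2}\log\int_{-\rho}^{\rho}e^{2xt}w(t)\,dt ,
\]
and this profile is recovered from a single sample by vertical averaging \cite{Fe}. Its integral is the semicircle density $\rho/\pi$. Its shape determines $w$ up to a factor, and so is random. The limiting process is therefore not ergodic. The $g_l$ arise as limits of sums over short cycles in $H$, the same statistics that govern $p$ off the segment \cite{KL}. In contrast with eigenvalues, permanental roots remember these global fluctuations on the smallest scale.

Deeper in the bulk the picture changes. For $y<1$ the set
\[
J=\{t:|t|>t^2+v^2\}\subset(-\rho,\rho)
\]
consists of two intervals, each of length $\sqrt{1-y^2}$.

\begin{thm}\label{gap}
If $0<y<1$, then for every limit point the distribution $M$ vanishes on $J$ a.s. Consequently
\[
\E|F(0)|^2\le\sqrt{4-y^2}-2\sqrt{1-y^2},\quad\text{whereas}\quad \E|F_N(0)|^2\to\sqrt{4-y^2}.
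\]
\end{thm}

So for $0<y<1$ the function (\ref{sine}) is not even the covariance of the limit. The share of it that comes from rare matrices tends to one as $y\to0$.

The proofs start from Fyodorov's duality, applied to the Wick-ordered permanent. The two-point function produces the field $w$, in the spirit of small subgraph conditioning \cite{J95}. Conditional Gaussianity is obtained by the integration by parts method of \cite{NO,NN}. The main work is to verify its hypothesis, which is a sharp bound on an oscillatory integral of the $N$-th power of a $4\times4$ permanent. Sections \ref{s4} and \ref{s5} construct contours on which this integral can be estimated.

For $y<2/\sqrt3$ we do not identify the whole limit, and we do not prove that it is unique. We determine $M$ near $\pm\rho$, where it is still $\sqrt w\,d\mathcal B$, and on $J$. We do not claim that $2/\sqrt3\approx1.155$ is optimal. By Theorem \ref{gap}, the limit cannot have full spectrum below $y=1$. The exact location of the transition, the point $y=0$, and other ensembles remain open.

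\section{Permanental polynomials as Laplace transforms}\label{s2}

Since $-H$ has the same law as $H$, we take $p(z)=\Per(z+H)$ from now on. The letters $C,\kappa$ denote positive constants independent of $N$.

We recall some Gaussian calculus \cite{J97}. Let $\partial_{ij}=\partial/\partial H_{ij}$. The Wick ordering of a polynomial $f$ is $\wick f=\exp(-\frac1{2N}\sum\partial_{ij}\partial_{ji})f$. Distinct Wick monomials are orthogonal. The projection on those of degree $k$ is
\begin{equation}\label{proj}
\pi_kf=\frac1{k!}\sum_{e_1,\dots,e_k}\E[\partial_{e_1}\cdots\partial_{e_k}f]\;\wick{H_{e_1}\cdots H_{e_k}},
\end{equation}
where each $e_r$ is a directed edge $(i,j)$. On polynomials of bounded degree the $L^r$ norms, $r<\infty$, are equivalent uniformly in $N$. Put
\[
\cN=\sum_kk\pi_k,\qquad \Gamma(f,g)=\frac1N\sum_{i,j}\partial_{ij}f\,\partial_{ji}g,\qquad \Lambda(f,g)=\frac1N\Gamma(f,g).
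\]
Then $\E[g\,\cN f]=\E\,\Gamma(f,g)$. In a product of $n$ factors let $\partial^{(a)}_{ij}$ act on the $a$-th factor only, and put $\Delta_{ab}=N^{-1}\sum\partial^{(a)}_{ij}\partial^{(b)}_{ji}$. Wick's theorem states that
\begin{equation}\label{wickthm}
\E\prod_a\wick{f_a}=\exp\Big(\sum_{a<b}\Delta_{ab}\Big)\prod_af_a\Big|_{H=0}.
\end{equation}

Let $P(z)=\wick{p(z)}$. We need the following variant of \cite[Theorem 1.2]{F}.

\begin{lem}\label{dual}
Let $Z=\diag(z_1,\dots,z_n)$. Let $q$ be an $n\times n$ Hermitian matrix with zero diagonal and independent centred complex Gaussian entries above it, $\E|q_{ab}|^2=1/N$. For any set $\mathcal E$ of pairs $a<b$,
\[
\E\Big[\prod_{\mathcal E}\Delta_{ab}\ P(z_1)\cdots P(z_n)\Big]
=\E\Big[\prod_{\mathcal E}(Nq_{ab}q_{ba}-1)\prod_{i=1}^N\Per(Z+q)\Big].
\]
Each additional derivative $\partial^{(a)}_{ij}$ on the left deletes row $a$ from the $i$-th permanent and column $a$ from the $j$-th. A permanent is read as zero if its matrix is not square or if a line is deleted twice.
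\end{lem}

\begin{proof}
The polynomial $p(z_a)$ is the coefficient of $\prod_ix_{ai}x'_{ai}$ in $\exp(x_a^T(z_a+H)x_a')$. On the product of these exponentials, $\partial^{(a)}_{ij}$ multiplies by $x_{ai}x'_{aj}$, and $\Delta_{ab}$ multiplies by $N^{-1}(x_a^Tx_b')(x_b^Tx_a')$. Hence $e^{r\Delta_{ab}}$ multiplies by $\E\exp(q_{ab}x_a^Tx_b'+q_{ba}x_b^Tx_a')$, where $q_{ab}$ has variance $r/N$. Differentiating its density at $r=1$ gives the factor $Nq_{ab}q_{ba}-1$. Now apply (\ref{wickthm}). At $H=0$ the exponential factorizes over $i$, and extracting the coefficient gives the result.
\end{proof}

In particular $\E P(z)P(z')=N!\,N^{-N}\sum_{j\le N}(Nzz')^j/j!$. Therefore
\[
P(z)=\Big(\frac{N!}{N^N}\Big)^{1/2}\sum_{j=0}^N\Omega_j\frac{(\sqrt Nz)^j}{\sqrt{j!}},
\]
where the $\Omega_j$ are real and orthonormal, and $\cN\Omega_j=(N-j)\Omega_j$.

We have $\partial_{ij}\partial_{ji}p=\partial_{ii}\partial_{jj}p$, so $P=\exp(-\partial_z^2/2N)\,p$. Inverting this,
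\[
p(z)=\sqrt{N/2\pi}\int_{\mathbb R}P(u)e^{-N(u-z)^2/2}\,du .
\]
We move the contour to $\mathbb R+iv$. With $z=z(t)=t+iv$, define
\[
e_j(t)=\Big(\frac N{2\pi}\Big)^{1/4}\frac{(\sqrt Nz)^j}{\sqrt{j!}}\,e^{-N\bar z^2/2-Nv^2},\qquad G(t)=\sum_{j=0}^N\Omega_je_j(t),
\]
and $M_N(h)=\int h(t)G(t)\,dt$. Then (\ref{FN}) becomes the exact formula
\begin{equation}\label{laplace}
F_N(\zeta)=M_N(e^{\zeta t}).
\end{equation}
By Stirling's formula, $G(t)$ is $P(z)$ times a deterministic factor of modulus at most $Ce^{N(1-|z|^2)/2}$. Note that $s=1-|z|^2$.

\begin{lem}\label{L2}
If $|h(t)|\le Ke^{K|t|}$, then $\E|M_N(h)|^2$ is bounded by a constant depending only on $K$, and it tends to $\int_{-\rho}^\rho|h|^2dt$. If $h\in C_c^\infty$, then
\begin{equation}\label{number}
\cN M_N(h)=NM_N(sh)+M_N((zh)').
\end{equation}
\end{lem}

\begin{proof}
The complete sum
\[
\sum_{j\ge0}e_j(t)\overline{e_j(t')}=\sqrt{N/2\pi}\,e^{-N(t-t')^2/2}
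\]
is an approximate identity. Hence, for compactly supported $h$, the sum $\sum_{j\ge0}|\int he_j|^2$ is at most $\int|h|^2$ and tends to it. The quantity $\E|M_N(h)|^2$ is the part $j\le N$ of this sum.

Moreover $\sqrt{2\pi/N}\,|e_j(t)|^2$ is the Poisson distribution in $j$ with mean $N|z|^2$. Thus on $|t|\le\rho-\epsilon$ the terms $j>N$ are exponentially small. For $|t|>\rho$, Chernoff's bound gives
\[
\E|G(t)|^2\le\sqrt N\exp\big(-N(|z|^2-1-\log|z|^2)\big).
\]
Splitting $h$ at $|t|=2$ gives the uniform bound. Splitting it at $|t|=\rho\pm\epsilon$ and letting $\epsilon\to0$ gives the limit. Finally, $ze_j'=(j-N|z|^2)e_j$, so $\cN G=NsG-zG'$. Integration by parts gives (\ref{number}).
\end{proof}

For small $y$ we shall have to damp the terms of high degree. For $\lambda\ge0$ let
\[
G^\lambda(t)=\sum_{j=0}^N\Omega_je_j(t)\,e^{-\lambda(j-N|z|^2)^2/2N}.
\]
Equivalently, $G^\lambda$ is obtained from $G$ by the replacement
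\begin{equation}\label{rotate}
P(z)\ \longrightarrow\ \E_\varphi\big[P(ze^{i\varphi})e^{-iN|z|^2\varphi}\big],
\end{equation}
where $\varphi$ is a centred real Gaussian of variance $\lambda/N$. Put
\[
\widetilde M_N(h)=\int h(t)\,(1+2\lambda tz)^{1/2}\,G^\lambda(t)\,dt .
\]
Here, and whenever $\widetilde M_N$ is used, $h\in C_c^\infty(-\rho,\rho)$, and $h$ vanishes near $0$ if $\lambda>0$. For $\lambda=0$ we have $\widetilde M_N=M_N$.

\begin{lem}\label{damp}
$\widetilde M_N(h)-M_N(h)\to0$ in $L^2$.
\end{lem}

\begin{proof}
Let $\lambda>0$ and compare the coefficients of $\Omega_j$. Both are exponentially small unless $j/N$ is close to the range of $|z|^2$ on the support of $h$. In that case $|e_j|\le C$, and $|e_j|$ has nondegenerate maxima at the two points where $|z|^2=j/N$. At these points $(\log e_j)'=0$ and $(\log e_j)''=-2Nt/z$. The damping factor changes the second derivative to $-(2Nt/z)(1+2\lambda tz)$. By Laplace's method the leading terms agree, and the two coefficients differ by $O(1/N)$ uniformly in $j$. There are $N+1$ coefficients, so the $L^2$ distance is $O(N^{-1/2})$.
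\end{proof}

\section{Two-point correlation function and short cycles}\label{s3}

Let $m=(m_1,m_2,\dots)$ be a finitely supported sequence of nonnegative integers, and put $|m|=\sum lm_l$ and $\tau^m=\prod\tau_l^{m_l}$. Consider the sets of vertex-disjoint directed cycles on $\{1,\dots,N\}$ that contain $m_l$ cycles of length $l$ for each $l$. Let $T_m$ be the sum of the corresponding Wick monomials. For a single cycle of length $l$, that is $m=\mathbf 1_l$, we write $Y_l$. These variables are real, and $Y_1=\Tr H$. The next lemma is of a standard kind.

\begin{lem}\label{cycles}
The variables $\sqrt l\,Y_l$ converge jointly, with all moments, to the $g_l$. With $\He_k$ the monic Hermite polynomials,
\[
T_m=\prod_l\frac{\He_{m_l}(\sqrt l\,Y_l)}{m_l!\,l^{m_l/2}}+o(1)\quad\text{in }L^2 .
\]
\end{lem}

\begin{proof}
Expand $Y_lT_m$ in Wick monomials, and put $k=l+|m|$. Consider the terms in which the two factors share $a$ vertices, $r$ pairs of edges are contracted, and $b\le a$ vertices lose all their edges. They give $O(N^{k-a-b})$ monomials of degree $k-2r$, with coefficients $O(N^{b-r})$. Their total norm is $O(N^{(b-a)/2})$.

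We have $a=b$ only if the new cycle is disjoint from the others, or is completely contracted with its reverse. There are $(1+o(1))N^l/l$ cycles of length $l$, so
\[
Y_lT_m=(m_l+1)T_{m+\mathbf 1_l}+l^{-1}T_{m-\mathbf 1_l}+o(1),
\]
the second term being absent if $m_l=0$. This is the Hermite recurrence, and the formula follows by induction. Since $\E T_m=0$ for $m\ne0$, the moments converge.
\end{proof}

We shall use the following elementary inequality twice. If $r\ge0$ and $n=\frac12(|z|^2+|z'|^2)+r$, then
\begin{equation}\label{two}
|z\overline{z'}+r|^2e^{2-2n}\le\big(n^2-r|z-z'|^2\big)e^{2-2n}\le1 .
\end{equation}
For $z,z'$ in a compact subset of the unit disc, the middle term equals $1$ only when $z=z'$ and $r=1-|z|^2$. It decreases quadratically away from this set.

\begin{lem}\label{low}
Let $X_a=\widetilde M_N(h_a)$, $a=1,2$. For fixed $k$ we have, in $L^2$,
\begin{align*}
\pi_k(X_1\overline X_2)&=\sum_{|m|=k}T_m\int h_1\overline{h_2}\,\tau^m\,dt+o(1),\\
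\pi_k\Lambda(X_1,\overline X_2)&=\sum_{|m|=k}T_m\int h_1\overline{h_2}\,s\,\tau^m\,dt+o(1).
\end{align*}
\end{lem}

\begin{proof}
We compute the coefficients in (\ref{proj}) by Lemma \ref{dual}, with $Z=\diag(z_1,\bar z_2)$ and $z_a=z(t_a)e^{i\varphi_a}$. Each coefficient is an integral over $t_1,t_2$ and $r=|q_{12}|^2$, averaged over $\varphi_1,\varphi_2$ and $\arg q_{12}$. Let $f=z_1\bar z_2+r$. If the edges touch $V$ vertices, the integrand has modulus at most $CN(|f|e^{1-n})^{N-V}$ times a fixed polynomial in $r$. By (\ref{two}) the integral is $O(1)$. As $\varphi_a\to0$ in probability, it concentrates on
\begin{equation}\label{crit}
t_1=t_2=t,\qquad \varphi_1=\varphi_2=0,\qquad r=s(t),
\end{equation}
where $f=1$.

A coefficient vanishes unless every vertex has equal in-degree and out-degree. Hence $V\le k$, with equality exactly for disjoint cycles. By orthogonality, the terms of (\ref{proj}) with $V<k$ have total norm $O(N^{-1/2})$.

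Now take disjoint cycles. At each of their vertices one row $a$ and one column $b$ are deleted, which leaves the $(a,b)$ entry of
\[
\mathcal K=\begin{pmatrix}\bar z_2&q_{21}\\ q_{12}&z_1\end{pmatrix}.
\]
Summing over the factors on which the derivatives act, a cycle of length $l$ replaces $f^l$ by $\Tr\mathcal K^l$. On the set (\ref{crit}) the matrix $\mathcal K$ has trace $2t$ and determinant $1-2s$, so $f^{-l}\Tr\mathcal K^l=\tau_l(t)$. Thus the coefficient is
\[
\E\,\widetilde M_N(h_1\tau^m)\overline{\widetilde M_N(h_2)}+o(1)=\int h_1\overline{h_2}\,\tau^m dt+o(1),
\]
by Lemmas \ref{L2} and \ref{damp}. For $\Lambda$ there is the further factor $r-1/N$, which becomes $s(t)$.
\end{proof}

\section{An inequality for $4\times4$ permanents}\label{s4}

Let $z_1,\dots,z_4$ range over a compact subset of $\{|z|<1,\ \im z>0\}$. Put
\[
Z=\diag(z_1,z_2,\bar z_3,\bar z_4),\qquad Z+q=\begin{pmatrix}A&Q\\ Q^*&B\end{pmatrix}.
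\]
We are going to deform the contours of $q_{12}$ and $q_{34}$, so we no longer assume that $q_{21}=\bar q_{12}$ or $q_{43}=\bar q_{34}$. The quantity to be bounded is
\[
\Theta=|\Per(Z+q)|\exp\Big(2-\tfrac12\sum_a|z_a|^2-\re(q_{12}q_{21}+q_{34}q_{43})-\Tr QQ^*\Big).
\]

We first separate $A$ from $B$. Let $\tilde A$ be $A$ with its diagonal entries interchanged. Then
\[
\Per(Z+q)=\Per A\,\Per B+\Tr(Q^*\tilde AQ\tilde B)+|\Per Q|^2 .
\]
Let $S=(QQ^*)^{1/2}$ and $S'=(Q^*Q)^{1/2}$. The singular value decomposition of $Q$ and the Cauchy--Schwarz inequality give
\[
|\Tr(Q^*\tilde AQ\tilde B)|^2\le\Tr(S\tilde AS\tilde A^*)\Tr(S'\tilde B^*S'\tilde B).
\]
The inequality $|\Per XY|^2\le\Per XX^*\,\Per Y^*Y$ of Marcus and Newman \cite{MN} gives
\begin{equation}\label{MN}
|\Per Q|^2\le\Per S\,\Per S'.
\end{equation}
Define
\begin{align*}
\Pi(A,S)&=|\Per A|^2+\Tr(S\tilde AS\tilde A^*)+(\Per S)^2,\\
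n(A,S)&=\tfrac12\big(|A_{11}|^2+|A_{22}|^2+\Tr S^2\big)+\re A_{12}A_{21},
\end{align*}
and $\Psi=\Pi e^{2-2n}$. One more application of Cauchy--Schwarz yields
\begin{equation}\label{split}
\Theta^2\le\Psi(A,S)\,\Psi(B^*,S').
\end{equation}

Write
\[
\tfrac12(z_1+z_2)=c+iu,\quad \sigma=\tfrac12\Tr S,\quad \omega=|S_{12}|\le\sigma,\quad n_i=|z_i|^2+S_{ii}^2 .
\]
For $0\le\nu\le1$ consider the contour
\begin{equation}\label{contour}
A_{12}=a-i\nu S_{12},\qquad A_{21}=\bar a-i\nu S_{21},\qquad a\in\mathbb C .
\end{equation}
After conjugation by a diagonal unitary matrix we may assume $S_{12}=\omega$. With $a=a_1+ia_2$, the contour is then the translation $a_1\to a_1-ib$, where $b=\nu\omega$. The identity in the Appendix shows that, for arbitrary $z_1,z_2\in\mathbb C$,
\begin{equation}\label{sos}
\Pi\le n^2-\tfrac14(n_1-n_2)^2-4u^2a_2^2+4D,
\end{equation}
where
\begin{equation}\label{D}
D=-(u^2-b^2)a_1^2+2c(\omega\sigma-ub)a_1+(u^2+\sigma^2+\omega^2)b^2-2\omega\sigma ub .
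\end{equation}
We choose
\[
\nu=\frac{\sigma}{u(1+W)},\qquad W=(U-1)_++\min\Big(\frac1{20},\frac{u^2}2\Big),\qquad U=\frac{\sigma^2+\omega^2}{u^2}.
\]
This choice is continuous and does not depend on $a$. It satisfies $\nu\le1$ and $\beta:=b/u\le\frac12$.

\begin{lem}\label{half}
Suppose that
\begin{equation}\label{hyp}
u^2\ge1/3\qquad\text{or}\qquad\Tr S^2\le2u^2 .
\end{equation}
Then on the contour {\rm(\ref{contour})} we have $\Psi\le1-\kappa\min(\delta^2,1)$, where
\[
\delta^2=\delta(A,S)^2=|a|^2+\omega^2+(n_1-1)^2+(n_2-1)^2 .
\]
\end{lem}

\begin{proof}
Put $K=c^2/u^2$ and $\alpha=|a_1|/u$. Since $\omega\sigma=u^2\beta(1+W)$ and $U-1\le W$,
\begin{equation}\label{form}
D/u^4\le-\tfrac34\alpha^2+2\sqrt K\,W\alpha\beta-W\beta^2 .
\end{equation}
If $KW<0.7$, this form is negative definite. As $n>0$, we get $\Pi\le n^2\le e^{2n-2}$ from (\ref{sos}). Equality holds exactly when $\delta=0$.

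Suppose that $KW\ge0.7$. The second alternative in (\ref{hyp}) would give $U\le1$ and $KW\le\frac12$. So $u^2\ge\frac13$. Then $K\le2$ and $W\ge0.35$, whence $W=U-0.95$. Put $k=K+W\ge2\sqrt{0.7}>1.6$, and write $n/u^2=3+x$. From $n\ge u^2(1+K+U-\beta^2)$ we get $x\ge k-1.3>0$.

Maximize (\ref{form}) over $\alpha$, and use $KW^2\le4k^3/27$ and $KW\le k^2/4$. This gives
\[
4D/u^4\le\tfrac43KW^2\Big(1-\frac3{4KW}\Big)_+\le\tfrac15(k^3-3k)_+<x^2+\tfrac15x^3 .
\]
The last step holds because $k^3-3k$ increases for $k>1$ and
\[
5x^2+x^3-\big[(x+1.3)^3-3(x+1.3)\big]=1.1x^2-2.07x+1.703>0 .
\]
Therefore
\[
\Pi/u^4<9+6x+2x^2+\tfrac49x^3\le9e^{2x/3}\le u^{-4}e^{2u^2(3+x)-2},
\]
since the last expression increases with $u^2$ for $u^2\ge\frac13$. Thus $\Psi<1$ in this case.

The function $\Psi$ is continuous and is at most $C(1+n)^2e^{-2n}$. By compactness it remains to consider small $\delta$. There $KW<0.7$, and $\beta\ge\kappa\omega$ because $\sigma$ is bounded below. So (\ref{sos}) and (\ref{form}) give
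\[
1-\Psi\ge\kappa\big((n-1)^2+(n_1-n_2)^2+|a|^2+\omega^2\big).
\]
Since $n=\frac12(n_1+n_2)+|a|^2-b^2$, this proves the lemma.
\end{proof}

We put $B^*$ on the analogous contour, built from $z_3,z_4,S'$, with parameter $a'\in\mathbb C$. Let
\begin{multline*}
d_1^2=|z_1-z_3|^2+|z_2-z_4|^2+\big(|q_{13}|-\sqrt{1-|z_1|^2}\big)^2\\
+\big(|q_{24}|-\sqrt{1-|z_2|^2}\big)^2+|q_{14}|^2+|q_{23}|^2+|a|^2+|a'|^2 .
\end{multline*}
Define $d_2$ by interchanging the indices $3$ and $4$, and let $d=\min(d_1,d_2)$.

\begin{prop}\label{dom}
If {\rm(\ref{hyp})} holds for both $(A,S)$ and $(B^*,S')$, then $\Theta\le e^{-\kappa d^2}$ on these contours.
\end{prop}

\begin{proof}
By (\ref{split}) and Lemma \ref{half}, $\Theta\le1$. Suppose that $\Theta=1$. Then $a=a'=0$, the matrices $S,S'$ are diagonal and invertible, and (\ref{MN}) is an equality. Hence $|\Per Q|=|\det Q|$, that is, $\re(q_{13}q_{24}\bar q_{14}\bar q_{23})=0$. The rows of $Q$ are orthogonal, so this product equals both $-|q_{13}q_{23}|^2$ and $-|q_{14}q_{24}|^2$. Thus $Q$ is diagonal or antidiagonal. Then $\Theta$ factorizes, and (\ref{two}) gives $d=0$.

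The function $\Theta$ is continuous and has Gaussian decay in $(Q,a,a')$. By compactness and symmetry it suffices to treat small $d_1$. Conjugating by a diagonal unitary matrix, assume that $q_{13}=r_1>0$ and $q_{24}=r_2>0$. Let $\delta=\delta(A,S)+\delta(B^*,S')\le Cd_1$. By Lemma \ref{half},
\begin{equation}\label{first}
\delta^2\le-C\log\Theta .
\end{equation}

The entries $q_{12},q_{21},q_{34},q_{43}$ are $O(\delta)$. A term of the permanent containing exactly one of them comes from a $3$-cycle, so it also contains $q_{14}$, $q_{23}$ or a conjugate of one of these. Hence setting the four entries to zero changes $\log\Theta$ by $O(\delta d_1)$. The permanent then becomes
\[
f_1f_2+z_2\bar z_3|q_{14}|^2+z_1\bar z_4|q_{23}|^2+2r_1r_2\re(q_{14}q_{23})+|q_{14}q_{23}|^2,
\]
where $f_1=z_1\bar z_3+r_1^2$ and $f_2=z_2\bar z_4+r_2^2$ are $1+O(d_1)$. Apply (\ref{two}) to $f_1$ and $f_2$, and use $|z_1z_2|+r_1r_2\le1+O(d_1)$. If $d_0^2$ denotes the sum of the first four terms of $d_1^2$, we obtain
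\[
\log\Theta\le-\kappa d_0^2-r_1r_2|q_{14}-\bar q_{23}|^2+O(\delta d_1+d_1^3).
\]
Finally,
\[
(r_1+r_2)(q_{14}+\bar q_{23})=(S^2)_{12}+(S'^2)_{12}=O(\delta).
\]
Together these give $d_1^2\le C(-\log\Theta+\delta d_1+d_1^3)$. With (\ref{first}), this implies $d_1^2\le-C\log\Theta$ for small $d_1$.
\end{proof}

\section{Four-point correlation function}\label{s5}

\begin{prop}\label{four}
For every $0<y<2$ there are $\lambda\ge0$ and an open set $I\subset(-\rho,\rho)$ with the following properties.
\begin{enumerate}
\item If $y\ge2/\sqrt3$, then $\lambda=0$ and $I=(-\rho,\rho)$. Otherwise $I=\{t:0<s(t)<s_0\}$ for some $s_0\in(0,\rho^2)$. In both cases $|t|<t^2+v^2$ on $I$.
\item For $h_1,h_2\in C_c^\infty(I)$, $X_a=\widetilde M_N(h_a)$ and $L=\Lambda(X_1,\overline X_2)$,
\[
\E|\Lambda(X_1,X_2)|^2\to0,\qquad \E\,\Gamma(L,\overline L)=O(1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{dual} to the factors $X_1,X_2,\overline X_2,\overline X_1$, with $z_a=z(t_a)e^{i\varphi_a}$ and $Z$ as in Section \ref{s4}. Write $j_{ab}=Nq_{ab}q_{ba}-1$. The two expectations correspond to the insertions
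\[
\mathcal J=N^{-2}j_{12}j_{34}\qquad\text{and}\qquad\mathcal J=N^{-2}j_{13}j_{24}(j_{12}+j_{14}+j_{23}+j_{34}).
\]
For fixed $t_a,\varphi_a,Q$, the integrand is a polynomial times a Gaussian in the remaining variables. We may therefore move to the contours (\ref{contour}), or leave the original ones, separately for each $(t,\varphi,Q)$. Either way the modulus of the integral is at most
\begin{equation}\label{int}
CN^6\,\E_\varphi\int|\mathcal J|\,\Theta^N\,dt_1\cdots dt_4\,dQ\,da\,da',
\end{equation}
where the $t_a$ range over the supports of $h_1,h_2$.

Consider a region in which Proposition \ref{dom} applies. There $|q_{12}q_{21}|+|q_{34}q_{43}|\le Cd^2$, so the first insertion is $O(N^{-2}(1+Nd^2)^2)$. The second is $O((1+Nd^2)^3)$. Indeed, if $d=d_1$ the bracket is $O(1+Nd^2)$, while if $d=d_2$ both $j_{13}$ and $j_{24}$ are; and every $j_{ab}$ is $O(N(1+d^2))$.

For fixed $t_1,t_2,\varphi$, each of $d_1,d_2$ controls twelve real variables. For $d_1$ these are $t_3,t_4,|q_{13}|,|q_{24}|$ and the complex numbers $q_{14},q_{23},a,a'$. Their Gaussian integration cancels the factor $N^6$. So the region contributes $O(N^{-2})$ and $O(1)$ respectively.

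If $y\ge2/\sqrt3$ and $\lambda=0$, then $u^2=v^2\ge\frac13$. Proposition \ref{dom} applies everywhere, and the proof is complete in this case.

For smaller $y$ let $\mathfrak q=\sum_{a<b}|q_{ab}|^2$. Fix an absolute constant $R\ge1$ such that
\begin{equation}\label{crude}
|\Per(Z+q)|\le e^{\mathfrak q/2}\prod_a|Z_{aa}|\qquad\text{whenever all }|Z_{aa}|\ge e^R/2,
\end{equation}
for Hermitian $q$ with zero diagonal. This is possible because the permanent has no term linear in $q$. Let $\eta\le v^2/2$ be small, and take $\lambda=16R^2/\eta$. Take $s_0\le\eta/(32R)$, so small that (1) holds. We divide the integral into three regions.

{\it The region $\Tr QQ^*\ge\eta$.} Here we keep $q$ Hermitian. Before taking absolute values, we shift each $\varphi_a$ in (\ref{rotate}) by $\mp iR$, so that $Z$ is multiplied by $e^R$. Each shift multiplies the remaining weights by $\exp N(-|z_a|^2R+R^2/2\lambda)$ in modulus. By (\ref{crude}) and $|z|e^{(1-|z|^2)/2}\le1$, the function $\Theta$ in (\ref{int}) is replaced by at most
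\[
\exp\big(4s_0R+2R^2/\lambda-\mathfrak q/2\big)\le\exp(\eta/4-\mathfrak q/2)\le e^{-\mathfrak q/4}.
\]
Since $\mathfrak q\ge\eta$, the contribution is exponentially small.

{\it The region $\Tr QQ^*<\eta$, $\max|\varphi_a|>v/2$.} Again we keep $q$ Hermitian. Inequality (\ref{sos}) with $b=0$ gives $\Pi\le n^2+2\eta|a|$, and we have $n\ge1-s_0+|a|^2$. If $|a|\ge2\eta^{1/3}$, then
\[
e^{2n-2}-n^2\ge(n-1)^2\ge|a|^4/4\ge2\eta|a|,
\]
so $\Psi\le1$. Otherwise $\Psi\le1+C\eta^{4/3}$. The bound (\ref{split}) holds for all $z_a$, so $\Theta\le\exp(C\eta^{4/3})$ with an absolute constant $C$. Also $\Theta$ has Gaussian decay in $a,a'$. The event $\max|\varphi_a|>v/2$ has probability at most $8\exp(-Nv^2\eta/128R^2)$. If $\eta$ is small enough in terms of $v$, the contribution is exponentially small.

{\it The region $\Tr QQ^*<\eta$, $\max|\varphi_a|\le v/2$.} Here $\im z_a\ge v/2$, so the second alternative in (\ref{hyp}) holds and Proposition \ref{dom} applies.
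\end{proof}

\section{Local limits for permanental polynomials of GUE matrices}\label{s6}

\begin{prop}\label{gauss}
Let $I$ be as in Proposition \ref{four}. Jointly for finitely many $h\in C_c^\infty(I)$, the variables $M_N(h)$ converge in law to $\int h\sqrt w\,d\mathcal B$.
\end{prop}

\begin{proof}
By Lemma \ref{damp} and linearity it suffices to treat $X=2\re\widetilde M_N(h)$. Put $X'=2\re\widetilde M_N(h/s)$. The operator $\cN/N$ is a contraction on polynomials of degree at most $N$. So Lemma \ref{damp} and (\ref{number}) give $\cN X'/N-X\to0$ in $L^2$.

By Proposition \ref{four}, $\Lambda(X',X)=2\re L+o(1)$ in $L^2$, where $L=\Lambda(\widetilde M_N(h/s),\overline{\widetilde M_N(h)})$, and
\[
\sum_{k>K}\E|\pi_kL|^2\le K^{-1}\,\E\,\Gamma(L,\overline L)\le C/K .
\]
The projections with $k\le K$ are given by Lemmas \ref{low} and \ref{cycles}. On the other hand, the Hermite expansion
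\[
w(t)=\sum_m\tau^m(t)\prod_l\frac{\He_{m_l}(g_l)}{m_l!\,l^{m_l/2}}
\]
converges in $L^2$, uniformly on the support of $h$. Let $N\to\infty$ and then $K\to\infty$. We see that $\Lambda(X',X)$ is bounded in $L^2$ and converges in law, jointly with the $\sqrt l\,Y_l$, to
\[
V=2\int|h|^2w\,dt .
\]

Let $\Phi$ be a real, smooth, compactly supported function of finitely many $\sqrt l\,Y_l$. For real $r$, integration by parts gives
\[
\E[Xe^{irX}\Phi]=ir\,\E[\Lambda(X',X)e^{irX}\Phi]+\E[\Lambda(X',\Phi)e^{irX}]+o(1).
\]
We have $\E\,\Gamma(X',X')=O(N)$ and $\E\,\Gamma(\Phi,\Phi)=O(1)$. So the second term is $O(N^{-1/2})$ by Cauchy--Schwarz.

Let $(X_\infty,g)$ be a joint limit point of $X$ and the $\sqrt l\,Y_l$. By uniform integrability the identity passes to the limit. It says that $\psi(r)=\E[e^{irX_\infty}\mid g]$ satisfies $\psi'=-rV\psi$. Hence, given $g$, the variable $X_\infty$ is a centred Gaussian of variance $V$. This is the law of $2\re\int h\sqrt w\,d\mathcal B$.
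\end{proof}

We can now prove the three theorems. By (\ref{laplace}) and Lemma \ref{L2}, $\E|F_N(\zeta)|^2$ is bounded on vertical strips, uniformly in $N$ and $y$. Hence the $F_N$ are tight, uniformly in $y$.

\begin{proof}[Proof of Theorem \ref{limit}]
Here $I=(-\rho,\rho)$. Approximate $e^{\zeta t}$ in $L^2(I)$ by $h\in C_c^\infty(I)$. By Lemma \ref{L2},
\[
\E|F_N(\zeta)-M_N(h)|^2\to\int_I|e^{\zeta t}-h|^2\,dt .
\]
Since $\E w=1$, the right-hand side also equals $\E|F(\zeta)-\int h\sqrt w\,d\mathcal B|^2$. Proposition \ref{gauss} therefore gives convergence of the finite-dimensional distributions, and tightness gives convergence in law. As $F(0)\neq0$ a.s., the zeros converge as well.
\end{proof}

For Theorem \ref{width} we need two classical facts. First, an entire function bounded by $C(1+|\zeta|)^2e^{\rho|\re\zeta|}$ is the Laplace transform of a distribution supported in $[-\rho,\rho]$ \cite[Theorem 7.3.1]{H}. Second, suppose that the support of a nonzero distribution has a convex hull of finite length $\ell$. Then its Laplace transform has $(\ell/\pi+o(1))R$ zeros in $|\zeta|<R$. This is a case of the Cartwright--Levinson theorem \cite[Lecture 17]{L}.

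\begin{proof}[Proof of Theorem \ref{width}]
We begin with (b). Let $F$ be a limit point. By Fatou's lemma,
\begin{equation}\label{growth}
\E|F(\zeta)|^2\le2\rho\,e^{2\rho|\re\zeta|}.
\end{equation}
So $|F|^2e^{-2\rho|\re\zeta|}(1+|\zeta|)^{-4}$ is a.s.\ integrable over $\mathbb C$. By the mean value inequality and the first fact, $F(\zeta)=M(e^{\zeta t})$ with $M$ supported in $[-\rho,\rho]$.

If $h(t)=\int e^{irt}\hat h(r)\,dr$ belongs to $C_c^\infty$, then $M_N(h)=\int F_N(ir)\hat h(r)\,dr$. Since $\E|F_N(ir)|^2\le C$, it follows that $M_N(h)\to M(h)$ jointly with $F_N\to F$. By Proposition \ref{gauss}, $M(h)\ne0$ a.s.\ for each nonzero $h\in C_c^\infty(I)$. Using a countable family of bump functions, we find that the support of $M$ contains $I$, and hence $\pm\rho$. The second fact gives the number of zeros.

Suppose that all zeros of $F$ are on the imaginary axis. By Hadamard's theorem, $\overline{F(-\bar\zeta)}=\gamma e^{\alpha\zeta}F(\zeta)$. Comparing moduli on the axis gives $|\gamma|=1$ and $\alpha\in\mathbb R$. Comparing the convex hulls of the supports gives $\alpha=0$. Hence $|M(h(t))|=|M(h(-t))|$ for real $h$. If $h\neq0$ is supported in $I\cap(0,\rho)$, these are the moduli of two conditionally independent, nondegenerate Gaussians. So the event has probability zero.

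We turn to (a). Let $n_{N,y}(R)$ be the number of roots in the disc $|z-iy|<R/N$. A root lies in this disc for a set of $y$ of length at most $2R/N$, and only if its real part is at most $R/N$ in modulus. Using conjugation symmetry,
\begin{equation}\label{count}
\frac1N\#\{j:|\re\mu_j|\le R/N\}\ge\frac1R\int_0^2n_{N,y}(R)\,dy .
\end{equation}
Suppose that (a) fails. Then there are $\epsilon>0$ and a subsequence along which, for every $R$, the expectation of the left-hand side is eventually at most $1-\epsilon$.

Take $y$ uniform on $(0,2)$ and independent of $H$. Pass to a further subsequence along which $(y,F_N)$ converges in law to $(y,F)$. The law of $y$ is fixed, so the convergence persists after restricting $y$ to any Borel set. The parameter $s_0$ can be chosen measurably in $y$. By dominated convergence, for almost every $y$ the conditional law of $F$ satisfies (\ref{growth}). For the same reason, $M(h)\ne0$ a.s.\ for each bump function of our countable family that is supported in $I=I(y)$.

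As in (b), the number $n(R)$ of zeros of $F$ in $|\zeta|<R$ therefore satisfies $n(R)/R\to2\rho(y)/\pi$ a.s. Apply Fatou's lemma to (\ref{count}), first in $N$ (using Hurwitz's theorem) and then in $R$. This gives
\[
1-\epsilon\ge\frac2\pi\int_0^2\sqrt{1-y^2/4}\,dy=1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $h\in C_c^\infty(J)$ and $X=M_N(h)$. By Lemma \ref{low} with $\lambda=0$ and Lemma \ref{cycles}, for every polynomial $f$,
\[
\E\big[|X|^2f(Y_l)\big]\to\int|h(t)|^2\,\E f\Big(\frac{g_l}{\sqrt l}+\frac{\tau_l(t)}l\Big)\,dt .
\]
A mixture of Gaussians with bounded means and a fixed variance is determined by its moments. So the law of $Y_l$ under the measure $|X|^2d\Pp$ converges weakly to this mixture. Now
\[
\Pp(|X|>\epsilon)\le\E Y_l^2+\epsilon^{-2}\,\E\big[|X|^2;\,|Y_l|\le1\big],
\]
and therefore
\[
\limsup_N\Pp(|X|>\epsilon)\le\frac1l+\frac1{\epsilon^2}\int|h|^2\,\Pp\Big(\Big|\frac{g_l}{\sqrt l}+\frac{\tau_l(t)}l\Big|\le1\Big)\,dt .
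\]

On $J$ the polynomial $\theta^2-2t\theta+1-2s$ is negative at $\theta=\operatorname{sign}t$. So both of its roots are real, and one has modulus greater than $1$. For even $l$ we get $\tau_l\ge(1+\kappa)^l$ on the support of $h$. Letting $l\to\infty$ shows that $X\to0$ in probability. Thus $M$ vanishes on $J$ a.s.

It follows that $F(0)=M(h)$ for every $h\in C_c^\infty$ equal to $1$ near $[-\rho,\rho]\setminus J$. By Lemma \ref{L2} and Fatou's lemma, $\E|F(0)|^2\le\int_{-\rho}^\rho|h|^2dt$. The infimum over such $h$ is $2\rho-2\sqrt{1-y^2}$, while $\E|F_N(0)|^2\to2\rho=\sqrt{4-y^2}$.
\end{proof}

\appendix

\section{A sum of squares}

We verify (\ref{sos}). Write
\[
z_{1,2}=c+iu\pm(\xi_1+i\xi_2),\qquad S=\begin{pmatrix}\sigma+\mu&\omega\\ \omega&\sigma-\mu\end{pmatrix}.
\]
We have $A_{12}=a_1-ib+ia_2$ and $A_{21}=a_1-ib-ia_2$. With $T=a_1^2+a_2^2-b^2$, this gives $A_{12}A_{21}=T-2ia_1b$ and $n=\frac12(n_1+n_2)+T+\omega^2$. Expanding the definition of $\Pi$,
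\begin{align*}
\Pi={}&n_1n_2+2\re\big[\bar z_1\bar z_2(T-2ia_1b)\big]+T^2+4a_1^2b^2+\omega^4\\
&+2(\sigma^2-\mu^2)(T+2b^2+\omega^2)+2\omega^2\big(\re z_1\bar z_2+T+2b^2-2a_2^2\big)\\
&+4\omega\re\big[(S_{11}\bar z_2+S_{22}\bar z_1)(a_1-ib)\big].
\end{align*}
Subtracting $n^2$ gives
\begin{align*}
\tfrac14(\Pi-n^2)={}&-\tfrac1{16}(n_1-n_2)^2-(u^2+\xi_1^2+\mu^2)T-\omega^2(\xi_1^2+\xi_2^2+\mu^2+a_2^2)\\
&-2(cu-\xi_1\xi_2)a_1b+b^2(a_1^2+\sigma^2-\mu^2+\omega^2)\\
&+2\omega\big[(\sigma c-\mu\xi_1)a_1-(\sigma u-\mu\xi_2)b\big].
\end{align*}
With $D$ as in (\ref{D}), this equals
\begin{multline*}
D-\tfrac1{16}(n_1-n_2)^2-(\xi_1a_1+\mu\omega-\xi_2b)^2-\mu^2a_1^2\\
-(\xi_1^2+\xi_2^2)(\omega^2-b^2)-(u^2+\xi_1^2+\mu^2+\omega^2)a_2^2 .
\end{multline*}
Since $0\le b\le\omega$, inequality (\ref{sos}) follows.

\end{document}
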